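\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title[Undecidability of density inequalities]{A short proof that linear
inequalities in graph homomorphism densities are undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short proof of the theorem of Hatami and Norine that no
algorithm decides whether a linear inequality between homomorphism densities
holds in all graphs. Like them, we reduce from Hilbert's tenth problem, but our
reduction needs no penalty term, no error estimate and no rigid auxiliary
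graph. We expand a symmetric polynomial in a suitable basis and replace each
basis polynomial by a clique with pendant edges. Apart from the unsolvability
of Hilbert's tenth problem, the only tool is Bollob\'as's theorem on linear
inequalities between clique densities, whose short proof is included.
\end{abstract}

\maketitle

\noindent{\sc Keywords:} graph homomorphism density, decidability, Hilbert's
tenth problem, clique density

\section{Introduction}\label{sec:intro}

A large part of extremal graph theory consists of proving linear inequalities
between homomorphism densities. Hatami and Norine~\cite{HN} showed that the
validity of such an inequality cannot be decided by an algorithm, and deduced
that Artin's theorem on sums of squares has no analogue for quantum graphs. An
account of their work can be found in Lov\'asz's
book~\cite[Chapter~16]{Lovasz}. In this article we give a simpler proof of the
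undecidability theorem, which is stated as Theorem~\ref{thm:main} below.

For homomorphism \emph{numbers}, undecidability goes back to Ioannidis and
Ramakrishnan~\cite{IR}, who reduced from Hilbert's tenth problem. A similar
reduction for densities has to overcome two difficulties: densities are not
integers, and a single graph has to carry the values of several independent
variables. Hatami and Norine deal with the first by means of Bollob\'as's lower
bound~\cite{Bollobas} on the triangle density in terms of the edge density.
They add a large penalty term to the given polynomial, and show by estimating
derivatives that it suffices to test the result on a discrete set. They deal
with the second by counting induced copies of clique extensions of a rigid
graph, which they call stringent.

Blekherman, Raymond and Wei~\cite{BRW} gave another proof, which also applies to
weighted graphs. It keeps the penalty term, and separates the variables using
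necklaces of cliques, eigenvalues, and pseudorandom triangle-free graphs. Chen,
Lin, Ma and Wei~\cite{CLMW} adapted this method to tournaments. Recently Debus
and Schabert~\cite{DS} proved that non-negativity of a symmetric function in
every number of variables is undecidable; they also report an independent proof
by Jin. Since cycle densities are power sums of normalized eigenvalues, their
result offers a further route to Theorem~\ref{thm:main}. They encode integers as
multiplicities, and control the resulting rounding error, again by a penalty
term.

Our proof replaces these constructions and estimates by two observations. The
first is to use Bollob\'as's theorem for cliques of all sizes, and not only for
edges and triangles. The clique densities of $K_n$ span the polynomials in
$1/n$. Hence any polynomial, in any number of variables, can be encoded by an
expression that is \emph{linear} in the clique densities belonging to each
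variable. Bollob\'as's theorem then applies to one variable at a time, and no
penalty is needed. The second observation is that the graph does not have to
tell the variables apart. We may assume that the polynomial is symmetric and
vanishes whenever two variables coincide. Then every variable can be read off
the neighborhood of an arbitrary vertex, and a disjoint union of cliques serves
as the counterexample.

The reduction from Hilbert's tenth problem, the use of complete graphs as the
source of integers, and the idea of measuring clique densities in subgraphs
determined by a few chosen vertices are all taken from~\cite{HN}. Disjoint
unions serve as counterexamples in~\cite{IR,BRW}. Bollob\'as's theorem and its
proof are classical. The contribution of this article lies in the two
observations above.

\section{Preliminaries}\label{sec:prel}

Graphs are finite and have no loops or multiple edges. We write
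$\NN=\{1,2,\ldots\}$ and $[k]=\{1,\ldots,k\}$. Let $\hom(H;G)$ be the number of
maps $V(H)\to V(G)$ that send edges to edges. If $G$ has at least one vertex,
the \emph{homomorphism density} of $H$ in $G$ is
$$t(H;G):=\frac{\hom(H;G)}{|V(G)|^{|V(H)|}}.$$
Whenever we say that an inequality holds for all graphs $G$, we mean graphs with
at least one vertex. Disjoint unions satisfy
$\hom(H_1\dot\cup H_2;G)=\hom(H_1;G)\hom(H_2;G)$.

\subsection{Hilbert's tenth problem}
The following theorem of Matiyasevich, which completed the work of Davis, Putnam
and Robinson~\cite{DPR}, is the only result that we use without proof.

\begin{thm}[Matiyasevich~\cite{Mat}]\label{thm:H10}
No algorithm decides whether a given multivariate polynomial with integer
coefficients has a zero all of whose coordinates are integers.
\end{thm}

\subsection{The main theorem}
In Section~\ref{sec:undecide} we derive the following from
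Theorem~\ref{thm:H10}.

\begin{thm}[Hatami and Norine~{\cite[Theorem~2.12]{HN}}]\label{thm:main}
No algorithm solves the following problem.
\begin{itemize}
\item {\sc instance:} Graphs $H_1,\ldots,H_r$ and integers $a_1,\ldots,a_r$,
where $r\in\NN$.
\item {\sc question:} Is $\sum_{i=1}^r a_i\,t(H_i;G)\ge 0$ for all graphs $G$?
\end{itemize}
\end{thm}

The proof shows that the problem stays undecidable when every component of every
$H_i$ is a clique with pendant edges attached at one of its vertices.

\section{Some auxiliary facts}\label{sec:aux}

We begin with Bollob\'as's theorem. The proof is the standard weight-shifting
argument in the manner of Motzkin and Straus~\cite{MS}; see
also~\cite[Chapter~16]{Lovasz} and~\cite[Chapter~5]{Zhao}.

\begin{thm}[Bollob\'as~\cite{Bollobas}]\label{thm:bollobas}
Let $\gamma_1,\ldots,\gamma_d$ be real numbers. If the inequality
$\sum_{m=1}^d\gamma_m\,t(K_m;F)\ge0$ holds for all complete graphs $F$, then it
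holds for all graphs $F$.
\end{thm}

\begin{proof}
Fix $F$. For a probability distribution $\by=(y_v)_{v\in V(F)}$ let
$$f(\by):=\sum_{m=1}^d\gamma_m\,m!\sum_{S}\prod_{v\in S}y_v,$$
where $S$ ranges over the $m$-vertex cliques of $F$. The value of $f$ is
$\sum_m\gamma_m t(K_m;F)$ at the uniform distribution on $V(F)$, and
$\sum_m\gamma_m t(K_m;K_n)$ at the uniform distribution on an $n$-vertex clique.
So it suffices to show that $f$ attains its minimum at a distribution of the
latter kind.

By compactness $f$ has a minimizer. Choose one, $\by$, with smallest support,
and let $u\ne v$ lie in the support. For $s\in[-y_u,y_v]$, let $g(s)$ be the
value of $f$ after $y_u,y_v$ are replaced by $y_u+s,\,y_v-s$. Then $g$ is a
polynomial of degree at most two that is minimized at the interior point $0$.
Thus $g(s)=g(0)+\alpha s^2$ with $\alpha\ge0$. In fact $\alpha>0$, as otherwise
$s=y_v$ would give a minimizer with smaller support. Hence some monomial of $f$
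contains both $y_u$ and $y_v$, so $u$ and $v$ are adjacent. This shows that the
support is a clique, and therefore permuting the weights within it does not
change $f$. The choice $s=y_v-y_u$ swaps $y_u$ and $y_v$, so
$\alpha(y_v-y_u)^2=0$ and $y_u=y_v$.
\end{proof}

Fix $d\in\NN$. For $m\in[d]$, let $B_m$ be the graph on $d+1$ vertices obtained
from $K_{m+1}$ by attaching $d-m$ pendant edges at one vertex, called the
\emph{apex}, and let
$$b_m(x):=x^{d-m}\prod_{i=1}^{m-1}(x-i).$$
Each $b_m$ has degree $d-1$, and its lowest term is a non-zero multiple of
$x^{d-m}$. Hence $b_1,\ldots,b_d$ form a basis of the space of rational
polynomials of degree less than $d$. For $n\in\NN$ we have
\begin{equation}\label{eq:complete}
t(K_m;K_n)=\frac{n(n-1)\cdots(n-m+1)}{n^m}=\frac{b_m(n)}{n^{d-1}}.
\end{equation}

For a vertex $v$ of a graph $G$, let $G_v$ be the subgraph induced by the
neighbors of $v$. The number of homomorphisms from $B_m$ to $G$ that send the
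apex to $v$ is $\hom(K_m;G_v)\deg(v)^{d-m}$, which is zero if $v$ is isolated.
Therefore
\begin{equation}\label{eq:apex}
\hom(B_m;G)=\sum_{v:\,\deg(v)>0}\deg(v)^d\;t(K_m;G_v).
\end{equation}

\begin{lem}\label{lem:transfer}
Let $\gamma_1,\ldots,\gamma_d$ be real numbers such that
$\sum_m\gamma_mb_m(n)\ge0$ for all $n\in\NN$. Then
$\sum_m\gamma_m\hom(B_m;G)\ge0$ for all graphs $G$.
\end{lem}

\begin{proof}
By \eqref{eq:complete} and Theorem~\ref{thm:bollobas}, we have
$\sum_m\gamma_m t(K_m;G_v)\ge0$ for every non-isolated vertex $v$. Multiply by
$\deg(v)^d$, sum over $v$, and apply \eqref{eq:apex}.
\end{proof}

\section{Undecidability}\label{sec:undecide}

We first put Hilbert's tenth problem into a symmetric form.

\begin{lem}\label{lem:symmetric}
No algorithm solves the following problem.
\begin{itemize}
\item {\sc instance:} A symmetric polynomial $p\in\ZZ[x_1,\ldots,x_k]$, where
$k\ge2$, that vanishes whenever two of its variables are equal.
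\item {\sc question:} Is $p$ non-negative on $\NN^k$?
\end{itemize}
\end{lem}

\begin{proof}
Given $q\in\ZZ[z_2,\ldots,z_k]$, put
$\tilde q(x_1,\ldots,x_k):=q(x_2-2x_1,\ldots,x_k-kx_1)$ and
$$p:=\Biggl(\prod_{\sigma}\tilde q(x_{\sigma(1)},\ldots,x_{\sigma(k)})^2-1\Biggr)
\prod_{i<j}(x_i-x_j)^2,$$
where $\sigma$ ranges over the permutations of $[k]$. This is an instance of the
problem. If $q$ has no integer zero, then $\tilde q^{\,2}\ge1$ on $\ZZ^k$, and
so $p\ge0$ on $\NN^k$. If $q$ has an integer zero $(z_2,\ldots,z_k)$, choose an
integer $n_1>2\max_i|z_i|$ and set $n_i:=in_1+z_i$ for $i\ge2$. Then
$0<n_1<\cdots<n_k$ and $\tilde q(n_1,\ldots,n_k)=0$, so $p(n_1,\ldots,n_k)<0$.
The lemma now follows from Theorem~\ref{thm:H10}.
\end{proof}

Let $p$ be an instance of this problem. Choose $d\in\NN$ larger than its degree,
and define $B_m$ and $b_m$ as in Section~\ref{sec:aux}. Expanding every power of
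every variable in the basis $b_1,\ldots,b_d$, we compute rational numbers
$c_\bfm$, indexed by $\bfm=(m_1,\ldots,m_k)\in[d]^k$, such that
\begin{equation}\label{eq:expand}
p(x_1,\ldots,x_k)=\sum_{\bfm}c_\bfm\prod_{i=1}^k b_{m_i}(x_i).
\end{equation}
After multiplying $p$ by a positive integer, we may assume that all $c_\bfm$ are
integers. For a graph $G$ define
$$\Phi(G):=\sum_{\bfm}c_\bfm\prod_{i=1}^k\hom(B_{m_i};G).$$

\begin{claim}\label{claim:valid}
If $p$ is non-negative on $\NN^k$, then $\Phi(G)\ge0$ for all graphs $G$.
\end{claim}

\begin{proof}
Fix $G$, and for $0\le j\le k$ let
$$p_j(x_{j+1},\ldots,x_k):=\sum_{\bfm}c_\bfm\prod_{i\le j}\hom(B_{m_i};G)
\prod_{i>j}b_{m_i}(x_i).$$
Thus $p_0=p$, and $p_k$ is the constant $\Phi(G)$. We show by induction on $j$
that $p_j$ is non-negative on $\NN^{k-j}$. Let $j\ge1$ and fix
$n_{j+1},\ldots,n_k\in\NN$. Grouping the terms by the value of $m_j$ gives
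numbers $\gamma_1,\ldots,\gamma_d$ such that
\begin{align*}
p_{j-1}(x,n_{j+1},\ldots,n_k)&=\sum_{m=1}^d\gamma_m\,b_m(x),\\
p_j(n_{j+1},\ldots,n_k)&=\sum_{m=1}^d\gamma_m\hom(B_m;G).
\end{align*}
The first sum is non-negative for all $x\in\NN$ by the induction hypothesis, so
the second is non-negative by Lemma~\ref{lem:transfer}.
\end{proof}

\begin{claim}\label{claim:invalid}
If $p(n_1,\ldots,n_k)<0$ for some $n_1,\ldots,n_k\in\NN$, then $\Phi(G)<0$ for
$G:=K_{n_1+1}\dot\cup\cdots\dot\cup K_{n_k+1}$.
\end{claim}

\begin{proof}
Each of the $n_j+1$ vertices $v$ of the $j$th clique has $G_v\cong K_{n_j}$. So
\eqref{eq:complete} and \eqref{eq:apex} give
$$\hom(B_m;G)=\sum_{j=1}^k w_j\,b_m(n_j),\qquad\text{where }w_j:=n_j(n_j+1).$$
Substituting this into the definition of $\Phi$ and using \eqref{eq:expand}, we
obtain
$$\Phi(G)=\sum_{j_1,\ldots,j_k\in[k]}w_{j_1}\cdots w_{j_k}\;
p(n_{j_1},\ldots,n_{j_k}).$$
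The terms with a repeated index vanish. The other $k!$ terms are equal, because
$p$ is symmetric. Hence $\Phi(G)=k!\,w_1\cdots w_k\,p(n_1,\ldots,n_k)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given an instance $p$ of the problem in Lemma~\ref{lem:symmetric}, compute the
integers $c_\bfm$ as above, and let
$H_\bfm:=B_{m_1}\dot\cup\cdots\dot\cup B_{m_k}$. Every $H_\bfm$ has exactly
$k(d+1)$ vertices, so for all graphs $G$,
$$\sum_{\bfm}c_\bfm\,t(H_\bfm;G)=\frac{\Phi(G)}{|V(G)|^{k(d+1)}}.$$
By Claims~\ref{claim:valid} and~\ref{claim:invalid}, the left side is
non-negative for all graphs $G$ if and only if $p$ is non-negative on $\NN^k$.
An algorithm for the problem in Theorem~\ref{thm:main} would therefore
contradict Lemma~\ref{lem:symmetric}.
\end{proof}

\end{document}
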